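\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ror}{\mathbin{\dot\vee}}
\newcommand{\bigror}{\mathop{\dot\bigvee}}
\newcommand{\PU}{\ensuremath{\mathbf{CPL}(\ror)}}
\newcommand{\PInc}{\ensuremath{\mathbf{CPL}(\subseteq)}}
\newcommand{\PIncz}{\ensuremath{\mathbf{CPL}(\subseteq_0)}}
\newcommand{\PAm}{\ensuremath{\mathbf{CPL}(\Upsilon)}}
\newcommand{\PNc}{\ensuremath{\mathbf{CPL}(\neq)}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\ax}{\mathsf{a}^{\mathsf{x}}}
\newcommand{\bx}{\mathsf{b}^{\mathsf{x}}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\rs}{{\upharpoonright}}

\title{A short completeness proof for\\ propositional union closed team logics}
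\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give one short proof of strong completeness for Yang's three
natural deduction systems for propositional union closed team logics. The proof
needs neither a provable normal form nor the compactness of these logics. It
rests on the observation that every set of formulas is satisfied by the team of
all models of its derivable classical consequences. We also give a
non-recursive proof of the accompanying expressive completeness theorem.
\end{abstract}

\section{Introduction}

In this paper, we simplify the proofs of the main results of Yang
\cite{Yang22} on propositional union closed team logics. A formula of a team
logic is evaluated on a set of valuations, called a \emph{team}. It is
\emph{union closed} if the teams that satisfy it are closed under unions. Yang
considered five such extensions of classical logic: \PU{} with the relevant
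disjunction, \PInc{} with inclusion atoms, \PAm{} with anonymity atoms, and the
fragments \PIncz{} and \PNc{} of the last two. Building on
\cite{HellaStumpf15,YangVaananen17}, she showed that all five are expressively
complete. She also gave sound and complete natural deduction systems for \PU,
\PIncz{} and \PInc. We prove all of these statements, for the same languages
and the same systems, and with arbitrary sets of premises.

The completeness proofs in \cite{Yang22} show by induction that every formula
is provably equivalent to a disjunctive normal form. This is done once for
\PU{} and again for \PIncz. It requires elimination rules for disjunctions of
arbitrary length, a reduction of inclusion atoms to regular ones, and
derivations of the normal forms of negations and conjunctions. A criterion for
entailment between normal forms and the compactness theorem of
\cite{YangVaananen17} then finish the proof. The later axiomatizations of modal
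inclusion logic \cite{AHY25} and of logics with variants of inclusion atoms
\cite{Haggblom26} are also proved complete through normal forms.

We do without all of these steps. Let $T_\Gamma$ be the team of all valuations
that satisfy the classical formulas derivable from $\Gamma$. We show that
$T_\Gamma$ satisfies $\Gamma$ itself. In this induction negation and
conjunction are trivial, and the disjunction case is one application of
disjunction elimination. To derive a consequence $\phi$ of $\Gamma$, we then
argue by cases on which valuations of the variables of $\phi$ occur in the
team. Each case is either inconsistent with $\Gamma$, or describes a team that
satisfies $\phi$, and then the description derives $\phi$. The same argument
serves all three systems. Compactness and the provable normal form come out as
corollaries, and five of the rules turn out to be redundant.

Several ingredients have earlier sources. Arguing by cases on complete
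descriptions is Kalm\'ar's method for classical logic \cite{Kalmar35}.
Canonical models built from classical theories are familiar in inquisitive
logic \cite{Ciardelli16}. The team $T_\Gamma$ is a proof-theoretic counterpart
of the maximum satisfying subteam used for model checking in \cite{HKMV19}. For
relevant disjunction and inclusion atoms, the formulas that describe a team go
back to \cite{HellaStumpf15,YangVaananen17,Yang22}. Our Lemma~\ref{split} is
essentially the two-team case of \cite[Lemmas 4.6 and 4.14]{Yang22}, and the
derivation of $\s x\subseteq\s a$ in Lemma~\ref{cases} follows
\cite[Proposition 4.16]{Yang22}. We prove everything we use, apart from the
completeness of classical propositional logic.

Section~\ref{pre} defines the logics. Section~\ref{expr} introduces the
descriptions of teams and proves expressive completeness. Section~\ref{axiom}
contains the systems and the completeness proof, and Section~\ref{concl}
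concludes.

\section{Preliminaries}\label{pre}

\emph{Classical formulas} $\alpha,\beta$ are built from a set $\Prop$ of
variables and the constants $\top,\bot$ by $\neg,\wedge,\vee$. The letters
$\s a,\s b,\s c,\s d$ denote finite sequences from $\Prop\cup\{\top,\bot\}$,
the letter $\s x$ a sequence of constants, and $\s p,\s q$ sequences of
variables. Sequences may be empty, and we put $\bigwedge\emptyset=\top$ and
$\bigvee\emptyset=\bot$.

The formulas of \PU{} are built from classical formulas by $\wedge$, $\vee$ and
the \emph{relevant disjunction} $\ror$. Those of the other four logics are
built by $\wedge$ and $\vee$ from classical formulas and the following atoms:
\begin{itemize}
\item in \PInc, \emph{inclusion atoms} $\s a\subseteq\s b$ with
$|\s a|=|\s b|$;
\item in \PIncz, \emph{primitive} inclusion atoms $\s x\subseteq\s a$;
\item in \PAm, \emph{anonymity atoms} $\s p\Upsilon\s q$;
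\item in \PNc, \emph{inconstancy atoms} ${\neq}(p)$, that is,
$\langle\rangle\Upsilon p$.
\end{itemize}

For $\N\subseteq\Prop$, let $2^\N$ be the set of valuations $v:\N\to\{0,1\}$,
always extended by $v(\top)=1$ and $v(\bot)=0$. An \emph{$\N$-team} is a subset
of $2^\N$. For a team $T$ whose domain contains the relevant variables,
satisfaction is defined as follows:
\begin{itemize}
\item $T\models\alpha$ iff $v\models\alpha$ for all $v\in T$;
\item $T\models\phi\wedge\psi$ iff $T\models\phi$ and $T\models\psi$;
\item $T\models\phi\vee\psi$ iff $T=Y\cup Z$ for some $Y\models\phi$ and
$Z\models\psi$;
\item $T\models\phi\ror\psi$ iff $T=\emptyset$, or $T=Y\cup Z$ for some
nonempty $Y\models\phi$ and nonempty $Z\models\psi$;
\item $T\models\s a\subseteq\s b$ iff for each $v\in T$ some $u\in T$ has
$u(\s b)=v(\s a)$;
\item $T\models\s p\Upsilon\s q$ iff for each $v\in T$ some $u\in T$ has
$u(\s p)=v(\s p)$ and $u(\s q)\neq v(\s q)$.
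\end{itemize}
On classical conjunctions and disjunctions the first clause agrees with the
next two, as a team can be divided according to which disjunct its members
satisfy. We write $\Gamma\models\phi$ if every team that satisfies all of
$\Gamma$ satisfies $\phi$, and we put $T\rs\N=\{v\rs\N: v\in T\}$.

\begin{lemma}\label{basic}
Let $\phi$ be a formula with variables in $\N$. Then $\emptyset\models\phi$,
and $\phi$ is union closed. Moreover $\phi$ is \emph{local}: if
$T\rs\N=T'\rs\N$ and $T\models\phi$, then $T'\models\phi$.
\end{lemma}
\begin{proof}
We use induction on $\phi$. A classical formula or an atom says that every
member of the team has some property, or some witness in the team, determined
by its values on $\N$. This gives all three claims, and conjunction preserves
them. Both disjunctions hold in $\emptyset$, and covers of two teams can be
united part by part. For locality, a cover $T=Y_0\cup Y_1$ gives the cover of
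$T'$ by the teams $Y_i'=\{v\in T': v\rs\N\in Y_i\rs\N\}$, and
$Y'_i\rs\N=Y_i\rs\N$. Both constructions keep nonempty parts nonempty.
\end{proof}

\section{Expressive completeness and normal form}\label{expr}

In this section, we write down a description $\chi_X$ of each team $X$ in each
of the five logics. Put $a^\top=a$, $a^\bot=\neg a$ and
$\ax=a_1^{x_1}\wedge\dots\wedge a_k^{x_k}$, so that $v\models\ax$ iff
$v(\s a)=v(\s x)$. Define
\[
\triangledown(\s x,\s a):=\ax\ror\top\ \text{ in \PU},\qquad
\triangledown(\s x,\s a):=\s x\subseteq\s a\ \text{ in \PIncz{} and \PInc}.
\]
In both cases, a nonempty team satisfies $\triangledown(\s x,\s a)$ iff one of
its members satisfies $\ax$.

Fix a finite set $\N=\{p_1,\dots,p_n\}$ and let $\s p=p_1\dots p_n$. For
$v\in2^\N$, let $\underline v$ be the sequence of constants with the values
$v(\s p)$, and let $\theta_v=\s p^{\underline v}$. In \PU, \PIncz{} and \PInc{}
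put $M_v:=\triangledown(\underline v,\s p)$. In \PNc{} and \PAm{} put
\[
M_v:=\theta_v\vee\bigvee_{i=1}^n
\big((\theta_v\vee\neg\ell_i)\wedge{\neq}(p_i)\big),
\]
where $\ell_i$ is the $i$-th literal of $\theta_v$. This formula replaces the
recursion on $n$ in \cite[Theorem 3.7]{Yang22}. Finally, for $X\subseteq2^\N$
let
\[
\Theta_X:=\bigvee_{v\in X}\theta_v,\qquad
\chi_X:=\Theta_X\wedge\bigwedge_{v\in X}M_v .
\]

\begin{lemma}\label{descr}
A nonempty team $T$ satisfies $\chi_X$ iff $T\rs\N=X$.
\end{lemma}
\begin{proof}
By locality, assume that $T$ is an $\N$-team. Since $T\models\Theta_X$ iff
$T\subseteq X$, it suffices to show that $T\models M_v$ iff $v\in T$. Only the
version with inconstancy atoms needs an argument.

If $T\models M_v$, some nonempty subteam satisfies one of the disjuncts. If the
disjunct is $\theta_v$, that subteam is $\{v\}$. Otherwise ${\neq}(p_i)$
provides a member satisfying $\ell_i$, and by $\theta_v\vee\neg\ell_i$ this
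member is $v$. Conversely, let $v\in T$. Then $\{v\}\models\theta_v$, and if
$u(p_i)\neq v(p_i)$ then $\{u,v\}$ satisfies the disjunct with index $i$. So
$\{u,v\}\models M_v$ for all $u\in T$, and union closure gives $T\models M_v$.
\end{proof}

\begin{theorem}[Expressive completeness]\label{exprthm}
In each of the five logics, a set $\s P$ of $\N$-teams is defined by a formula
with variables $\N$ iff it contains $\emptyset$ and is closed under unions. In
particular, the five logics are expressively equivalent.
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{basic}. By Lemma~\ref{descr}, an $\N$-team satisfies
$\bigvee_{X\in\s P}\chi_X$ iff it is the union of a possibly empty subfamily of
$\s P$. Under the hypotheses on $\s P$, this means that it belongs to $\s P$.
To make every variable of $\N$ occur, conjoin $\bigwedge_i(p_i\vee\neg p_i)$.
\end{proof}

\section{Axiomatizations}\label{axiom}

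In this section, we recall the three systems of \cite[Section 4]{Yang22} and
prove that they are sound and complete.

\subsection{The systems}

We write the natural deduction rules as conditions on derivability. Here
$\Gamma$ is any set of formulas, whereas $\Delta$ is a set of \emph{classical}
formulas. This expresses the side conditions on undischarged assumptions.

\begin{definition}
All three systems have the usual rules $\top\s I$, $\wedge\s I$, $\wedge\s E$
and $\vee\s I$, together with:
\begin{center}
\begin{tabular}{ll}
$\neg\s E$ & $\alpha,\neg\alpha\vdash\phi$\\
$\neg\s I$ & if $\Delta,\alpha\vdash\bot$, then $\Delta\vdash\neg\alpha$\\
$\s{RAA}$ & if $\Delta,\neg\alpha\vdash\bot$, then $\Delta\vdash\alpha$\\
$\vee\s E$ & if $\Delta,\phi\vdash\eta$ and $\Delta,\psi\vdash\eta$, then
$\Delta,\phi\vee\psi\vdash\eta$
\end{tabular}
\end{center}
The system of \PU{} adds:
\begin{center}
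\begin{tabular}{ll}
$\ror\s I$ & $\phi,\psi\vdash\phi\ror\psi$\\
$\s{Com}$ & $\phi\ror\psi\vdash\psi\ror\phi$\\
$\s{Ass}$ & $\phi\ror(\psi\ror\eta)\vdash(\phi\ror\psi)\ror\eta$\\
$\s{Mon}$ & if $\Delta,\phi\vdash\eta$, then
$\Delta,\phi\ror\psi\vdash\eta\ror\psi$\\
$\s{Tr}$ & $\phi\ror\psi\vdash\phi\vee\psi$\\
$\ror\bot\s E$ & $\phi\ror\bot\vdash\psi$\\
$\s{Dstr}$ & $\phi\ror(\psi\vee\eta)\vdash(\phi\ror\psi)\vee(\phi\ror\eta)$\\
$\vee\s E_{\ror}$ & if $\Gamma,\phi\vdash\eta$ and $\Gamma,\psi\vdash\eta$ and
$\Gamma,\phi\ror\psi\vdash\eta$, then $\Gamma,\phi\vee\psi\vdash\eta$
\end{tabular}
\end{center}
The system of \PIncz{} adds instead the instances in its language of:
\begin{center}
\begin{tabular}{ll}
$\s{Id}$ & $\vdash\s a\subseteq\s a$\\
$\s{Cmp}$ & $\s a\subseteq\s b,\ \alpha(\s b)\vdash\alpha(\s a)$\\
${\subseteq_0}\s{Ext}$ & $\s a\subseteq\s b\vdash x\s a\subseteq x\s b$ \ and \
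$p^x,\ \s a\subseteq\s b\vdash x\s a\subseteq p\s b$, \ for
$x\in\{\top,\bot\}$\\
$\vee_{\subseteq_0}\s E$ & if $\Gamma,\phi,\s x\subseteq\s a\vdash\eta$ and
$\Gamma,\psi\vdash\eta$ and $\Gamma,\phi\vee\psi,\s x\subseteq\s a\vdash\eta$,\\
& then $\Gamma,(\phi\wedge\s x\subseteq\s a)\vee\psi\vdash\eta$\\
$\s{Dst}$ & $\phi\vee\psi,\ \s x_1\subseteq\s a_1,\dots,\s x_k\subseteq\s a_k
\vdash\big((\phi\vee\bigvee_j\s a_j^{\s x_j})\wedge
\bigwedge_j\s x_j\subseteq\s a_j\big)\vee\psi$\\
$\s{Exc}$ & $\s{abc}\subseteq\s{a'b'c'}\vdash\s{bac}\subseteq\s{b'a'c'}$\\
$\s{Ctr}$ & $\s{ab}\subseteq\s{cd}\vdash\s a\subseteq\s c$\\
$\s{Wk}$ & $\s{ab}\subseteq\s{cd}\vdash\s{aab}\subseteq\s{ccd}$\\
$\s{Trs}$ & $\s a\subseteq\s b,\ \s b\subseteq\s c\vdash\s a\subseteq\s c$
\end{tabular}
\end{center}
Corresponding blocks have equal lengths. In $\s{Cmp}$, the formulas
$\alpha(\s a)$ and $\alpha(\s b)$ result from substituting $\s a$ and $\s b$
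for all the variables of a classical formula $\alpha(r_1,\dots,r_k)$. The
system of \PInc{} has the rules of \PIncz{} in the larger language, together
with:
\begin{center}
\begin{tabular}{ll}
${\subseteq}\s{Ext}$ & $\bigwedge_{\s x\in\{\top,\bot\}^{|\s a|}}
(\neg\ax\vee\s x\subseteq\s b)\vdash\s a\subseteq\s b$\\
$\s{Rdt}$ & $\s a\subseteq\s b\vdash\neg\ax\vee\s x\subseteq\s b$
\end{tabular}
\end{center}
\end{definition}

We freely use $\bot\vdash\phi$, which follows from $\neg\s I$ and $\neg\s E$,
and the transitivity of $\vdash$.\footnote{Grafting one derivation onto another
can violate a side condition, but transitivity holds all the same. Suppose we
have derived $\phi$, and have a derivation of $\eta$ that uses $\phi$ as an
assumption. Pass to $\phi\vee\bot$ and apply $\vee\s E_{\ror}$, or pass to
$(\top\wedge\top\subseteq\bot)\vee\phi$ and apply $\vee_{\subseteq_0}\s E$.
Neither rule has a side condition. One of the three cases is the given
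derivation. Each of the others assumes $\bot$, $\phi\ror\bot$ or
$\top\subseteq\bot$, and so yields $\eta$. For the last of these, $\s{Cmp}$
turns $\neg\bot$ into $\neg\top$.} On classical formulas the common rules are
ordinary natural deduction. So we have the classical completeness theorem
(see, e.g., \cite{vanDalen}) in the following form.

\begin{fact}\label{CL}
If every valuation satisfying $\Delta$ satisfies $\alpha$, then
$\Delta\vdash\alpha$.
\end{fact}

\begin{theorem}[Soundness]\label{sound}
In each of the three systems, $\Gamma\vdash\phi$ implies $\Gamma\models\phi$.
\end{theorem}
\begin{proof}
By Lemma~\ref{basic} it suffices to check each rule on a nonempty $\Prop$-team
$T$. Subteams inherit $\Delta$. This gives $\neg\s I$ and $\s{RAA}$ (consider
singletons), $\s{Mon}$, and, with union closure, $\vee\s E$. The rules
$\vee\s I$ and $\ror\s I$ use the covers $T\cup\emptyset$ and $T\cup T$.

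For $\vee\s E_{\ror}$, a cover witnessing $\phi\vee\psi$ either has an empty
part or witnesses $\phi\ror\psi$. For $\s{Dstr}$, write $T=Y\cup Z_0\cup Z_1$
with nonempty $Y\models\phi$, with $Z_0\models\psi$ and $Z_1\models\eta$, and
with $Z_0\cup Z_1\neq\emptyset$. Then $T$ is the union of those $Y\cup Z_i$ for
which $Z_i\neq\emptyset$.

For $\vee_{\subseteq_0}\s E$, either the left part of the cover is empty and
$T\models\psi$, or it has a member satisfying $\ax$ and $T$ satisfies both
$\s x\subseteq\s a$ and $\phi\vee\psi$. For $\s{Dst}$, add to the left part one
member of $T$ satisfying $\s a_j^{\s x_j}$ for each $j$. For $\s{Cmp}$, if
$v(\s a)=u(\s b)$ and $u\models\alpha(\s b)$, then $v\models\alpha(\s a)$. For
${\subseteq}\s{Ext}$ and $\s{Rdt}$, note that
$T\models\neg\ax\vee\s x\subseteq\s b$ iff no member of $T$ satisfies $\ax$ or
some member satisfies $\bx$. This holds for all $\s x$ iff
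$T\models\s a\subseteq\s b$. The other rules are immediate from the semantic
clauses.
\end{proof}

\subsection{Completeness}

Fix any one of the three systems. For a set $\Gamma$ of formulas, define the
\emph{canonical team}
\[
T_\Gamma:=\{v\in2^{\Prop}: v\models\alpha\text{ for every classical $\alpha$
with }\Gamma\vdash\alpha\}.
\]
By Fact~\ref{CL}, for classical $\alpha$ we have
\begin{equation}\label{can}
T_\Gamma\models\alpha\iff\Gamma\vdash\alpha;\qquad\text{in particular,}\quad
T_\Gamma=\emptyset\iff\Gamma\vdash\bot .
\end{equation}
Completeness follows from three lemmas, whose proofs are given in the next
subsection.

\begin{lemma}[Canonical team]\label{truth}
If $\Gamma\vdash\phi$, then $T_\Gamma\models\phi$.
\end{lemma}

\begin{lemma}[Cases]\label{cases}
If $\Gamma,\triangledown(\s x,\s a)\vdash\phi$ and $\Gamma,\neg\ax\vdash\phi$,
then $\Gamma\vdash\phi$.
\end{lemma}

\begin{lemma}[Descriptions]\label{kalmar}
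Let $\N$ be a finite set containing the variables of $\phi$, and let $X$ be a
nonempty $\N$-team. If $X\models\phi$, then $\chi_X\vdash\phi$.
\end{lemma}

\begin{theorem}[Completeness]\label{main}
For every set $\Gamma\cup\{\phi\}$ of formulas of \PU, of \PIncz{} or of \PInc,
we have $\Gamma\models\phi$ iff $\Gamma\vdash\phi$ in the corresponding system.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{sound}. Suppose $\Gamma\models\phi$, and let $\N$
be the set of variables of $\phi$. Apply Lemma~\ref{cases} for each $v\in2^\N$,
with the alternatives $M_v$ and $\neg\theta_v$. It then suffices to derive
$\phi$, for each $X\subseteq2^\N$, from
\[
\Gamma_X:=\Gamma\cup\{M_v: v\in X\}\cup\{\neg\theta_v: v\in 2^\N\setminus X\}.
\]
The negations yield $\Theta_X$ by Fact~\ref{CL}, so $\Gamma_X\vdash\chi_X$.

Let $T=T_{\Gamma_X}$. If $T=\emptyset$, then $\Gamma_X\vdash\bot\vdash\phi$ by
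\eqref{can}. Otherwise we use that $T$ satisfies $\Gamma$ and $\chi_X$, by
Lemma~\ref{truth}. The former gives $T\models\phi$, and the latter gives
$T\rs\N=X$ by Lemma~\ref{descr}. So $X$ is nonempty, and $X\models\phi$ by
locality. Lemma~\ref{kalmar} now gives $\Gamma_X\vdash\chi_X\vdash\phi$.
\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{truth}]
We use induction on $\phi$, for all $\Gamma$ at once. Classical formulas are
covered by the definition of $T_\Gamma$, and conjunctions by $\wedge\s E$.

Let $\Gamma\vdash\psi\vee\eta$. Let $\Delta$ be the set of classical formulas
derivable from $\Gamma$, and put
\[
Y=T_{\Delta\cup\{\psi\}},\qquad Z=T_{\Delta\cup\{\eta\}}.
\]
Then $Y,Z\subseteq T_\Gamma$, and by the induction hypothesis $Y\models\psi$
and $Z\models\eta$. If $v\notin Y\cup Z$, then $v$ falsifies some classical
$\alpha$ and $\beta$ with $\Delta,\psi\vdash\alpha$ and
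$\Delta,\eta\vdash\beta$. Since $\Delta$ is classical, $\vee\s I$ and
$\vee\s E$ give $\Delta,\psi\vee\eta\vdash\alpha\vee\beta$. Hence
$\Gamma\vdash\alpha\vee\beta$, and $v\notin T_\Gamma$. Thus $T_\Gamma=Y\cup Z$,
as required.

Let $\Gamma\vdash\psi\ror\eta$. By $\s{Tr}$, the same teams $Y$ and $Z$ cover
$T_\Gamma$, so we are done if both are nonempty. If, say, $Z=\emptyset$, then
$\Delta,\eta\vdash\bot$ by \eqref{can}. By $\s{Mon}$, $\s{Com}$ and
$\ror\bot\s E$ we get $\Gamma\vdash\psi\ror\bot\vdash\bot$. So $T_\Gamma$ is
empty, and again satisfies $\psi\ror\eta$.

Let $\Gamma\vdash\s a\subseteq\s b$ and $v\in T_\Gamma$, and choose $\s x$ with
$v\models\ax$. If no member of $T_\Gamma$ satisfied $\bx$, then
$\Gamma\vdash\neg\bx$ by \eqref{can}. Then $\Gamma\vdash\neg\ax$ by $\s{Cmp}$,
contrary to $v\in T_\Gamma$. So some $u\in T_\Gamma$ has $u(\s b)=v(\s a)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cases}]
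Write $\alpha=\ax$. By Fact~\ref{CL}, $\vdash\alpha\vee\neg\alpha$.

In \PU, apply $\vee\s E_{\ror}$ to this disjunction. The case $\neg\alpha$ is
given. The cases $\alpha$ and $\alpha\ror\neg\alpha$ both yield
$\alpha\ror\top$, the first by $\ror\s I$ and the second by $\s{Mon}$ and
$\s{Com}$.

In the inclusion systems we have $\alpha\vdash\s x\subseteq\s a$. Indeed, if
some $a_i$ is a constant other than $x_i$, then $\alpha\vdash\bot$. Otherwise,
start from $\langle\rangle\subseteq\langle\rangle$, given by $\s{Id}$, and
prefix the coordinates one at a time by ${\subseteq_0}\s{Ext}$. Hence
$\vee\s E$ gives $\vdash(\top\wedge\s x\subseteq\s a)\vee\neg\alpha$. Now apply
$\vee_{\subseteq_0}\s E$: each of its three cases assumes $\s x\subseteq\s a$
or $\neg\alpha$.
\end{proof}

For Lemma~\ref{kalmar} we need to split a description along a cover.

\begin{lemma}\label{split}
For nonempty $\N$-teams $Y$ and $Z$, we have
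$\chi_{Y\cup Z}\vdash\chi_Y\vee\chi_Z$. In \PU{} we even have
$\chi_{Y\cup Z}\vdash\chi_Y\ror\chi_Z$.
\end{lemma}
\begin{proof}
In the inclusion systems, $\chi_{Y\cup Z}$ yields $\Theta_Y\vee\Theta_Z$ by
Fact~\ref{CL}. The rule $\s{Dst}$ with the atoms $M_v$ for $v\in Y$ gives
$\big((\Theta_Y\vee\Theta_Y)\wedge\bigwedge_{v\in Y}M_v\big)\vee\Theta_Z$, and
hence $\chi_Y\vee\Theta_Z$ by $\vee\s E$. Commute the disjuncts and repeat this
step with $Z$.

In \PU, the connective $\ror$ is commutative and associative up to
$\dashv\vdash$, by $\s{Com}$ and $\s{Ass}$. It is idempotent by $\ror\s I$,
$\s{Tr}$ and $\vee\s E$, and it respects $\dashv\vdash$ by $\s{Mon}$. So an
iterated relevant disjunction depends, up to $\dashv\vdash$, only on the set of
its disjuncts. We use this without comment.

For nonempty $X$ put $\Psi_X=\bigror_{v\in X}\theta_v$. We claim that
$\chi_X\dashv\vdash\Psi_X$. From $\theta_v\ror\top$ and the classical formula
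$\Theta_X$, the rule $\s{Mon}$ gives $\theta_v\ror\Theta_X$. Therefore
\[
\chi_X\ \vdash\ \bigror_{v\in X}(\theta_v\ror\Theta_X)\ \vdash\
\Psi_X\ror\Theta_X\ \vdash\ \bigvee_{v\in X}(\Psi_X\ror\theta_v)\ \vdash\ \Psi_X,
\]
where the first step uses $\ror\s I$, the third $\s{Dstr}$ and $\vee\s E$, and
the last $\vee\s E$. Conversely, $\Psi_X\vdash\Theta_X$ by $\s{Tr}$ and
$\vee\s E$, and $\Psi_X\vdash\theta_v\ror\Psi_X\vdash\theta_v\ror\top$ for
$v\in X$ by $\s{Mon}$. The claim, $\s{Mon}$ and $\s{Tr}$ now give
\[
\chi_{Y\cup Z}\ \vdash\ \Psi_{Y\cup Z}\ \vdash\ \Psi_Y\ror\Psi_Z\ \vdash\
\chi_Y\ror\chi_Z\ \vdash\ \chi_Y\vee\chi_Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{kalmar}]
We use induction on $\phi$, for all nonempty $X$ at once. If $\phi$ is
classical, then $\Theta_X\vdash\phi$ by Fact~\ref{CL}. Conjunctions are covered
by $\wedge\s I$.

Let $\phi$ be $\psi\vee\eta$ or $\psi\ror\eta$, and let $X=Y\cup Z$ witness
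$X\models\phi$. If $Y$ and $Z$ are nonempty, then $\chi_Y\vdash\psi$ and
$\chi_Z\vdash\eta$ by the induction hypothesis. Lemma~\ref{split} gives
$\chi_X\vdash\phi$, by $\vee\s I$ and $\vee\s E$, or by $\s{Mon}$ and
$\s{Com}$. Otherwise $\phi$ is $\psi\vee\eta$ and $X$ itself satisfies a
disjunct, so the induction hypothesis and $\vee\s I$ suffice.

Let $\phi$ be a primitive atom $\s x\subseteq\s a$. Some member of $X$
satisfies $\ax$, so by Lemma~\ref{descr} no nonempty team satisfies both
$\chi_X$ and $\neg\ax$. By Lemma~\ref{truth} the canonical team of these two
formulas is empty, and so $\chi_X,\neg\ax\vdash\bot\vdash\phi$ by \eqref{can}.
Trivially $\chi_X,\s x\subseteq\s a\vdash\phi$. Hence $\chi_X\vdash\phi$ by
Lemma~\ref{cases}.

Finally, let $\phi$ be any atom $\s a\subseteq\s b$ of \PInc. For each $\s x$,
the team $X$ satisfies $\neg\ax$ or $\s x\subseteq\s b$. By the classical and
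primitive cases above, $\chi_X$ derives one of the two. Apply $\vee\s I$,
$\wedge\s I$ and ${\subseteq}\s{Ext}$.
\end{proof}

This finishes the proof of Theorem~\ref{main}. We end the section with its
consequences. The first two are the tools on which the proof in \cite{Yang22}
was based.

\begin{corollary}
\begin{enumerate}
\item All five logics are compact.
\item In each of the three systems, every formula $\phi$ with variables in a
finite set $\N$ is provably equivalent to
$\bigvee\{\chi_X: X\subseteq2^\N,\ X\models\phi\}$.
\item The inclusion systems remain complete without the rules $\s{Exc}$,
$\s{Ctr}$, $\s{Wk}$, $\s{Trs}$ and $\s{Rdt}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Derivations are finite, so \PU{} is compact, and Theorem~\ref{exprthm}
transfers this to the other logics. The two formulas in item 2 are equivalent
by the proof of Theorem~\ref{exprthm} and locality, so Theorem~\ref{main}
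applies. The rules in item 3 were not used in the completeness proof.
\end{proof}

\section{Conclusion and further directions}\label{concl}

We have proved the expressive completeness of five union closed team logics,
and the soundness and strong completeness of the three systems of
\cite{Yang22}, the latter by a single canonical team argument.

The proof of Theorem~\ref{main} uses the nonclassical rules only through
Lemmas~\ref{truth}--\ref{kalmar}. This suggests a way to axiomatize \PAm, which
\cite{Yang22} leaves open because of the complexity of its normal form: one
would look for natural rules that give these three lemmas for the formulas
$M_v$ of Section~\ref{expr}. It would also be interesting to know whether a
canonical team can replace the normal form in the modal systems of
\cite{AHY25}.

\begin{thebibliography}{9}

\bibitem{AHY25}
A.~Anttila, M.~H\"aggblom and F.~Yang, Axiomatizing modal inclusion logic and
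its variants, \emph{Archive for Mathematical Logic} 64 (2025), 755--793.

\bibitem{Ciardelli16}
I.~Ciardelli, \emph{Questions in Logic}, PhD thesis, University of Amsterdam,
2016.

\bibitem{vanDalen}
D.~van Dalen, \emph{Logic and Structure}, 5th edition, Springer, 2013.

\bibitem{Haggblom26}
M.~H\"aggblom, Capturing dual team properties with inclusion atoms,
arXiv:2603.05501, 2026.

\bibitem{HKMV19}
L.~Hella, A.~Kuusisto, A.~Meier and J.~Virtema, Model checking and validity in
propositional and modal inclusion logics, \emph{Journal of Logic and
Computation} 29 (2019), 605--630. arXiv:1609.06951.

\bibitem{HellaStumpf15}
L.~Hella and J.~Stumpf, The expressive power of modal logic with inclusion
atoms, \emph{Proceedings of GandALF 2015}. arXiv:1509.07204.

\bibitem{Kalmar35}
L.~Kalm\'ar, \"Uber die Axiomatisierbarkeit des Aussagenkalk\"uls, \emph{Acta
Scientiarum Mathematicarum (Szeged)} 7 (1935), 222--243.

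\bibitem{Yang22}
F.~Yang, Propositional union closed team logics, \emph{Annals of Pure and
Applied Logic} 173(6) (2022). arXiv:2008.10324.

\bibitem{YangVaananen17}
F.~Yang and J.~V\"a\"an\"anen, Propositional team logics, \emph{Annals of Pure
and Applied Logic} 168 (2017), 1406--1441. arXiv:1606.03984.

\end{thebibliography}
\end{document}
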